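\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hl}{\mathcal{H}}
\newcommand{\gau}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\les}{\lesssim}
\newcommand{\tu}{\tilde u}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Periodic mBO equation]{A short proof of well-posedness in the energy space for the periodic modified Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guo, Lin and Molinet that the modified Benjamin-Ono equation is locally well-posed in $H^s(\T)$ for $s\ge 1/2$, and globally in the defocusing case. The bounds for solutions and for their differences follow from one estimate for a linear equation. Its proof uses a dyadic gauge transform, Bourgain's $L^4$ inequality and the three-wave resonance identity.
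\end{abstract}

\maketitle

\tableofcontents

\section{Introduction, main result and notations}

We consider real-valued solutions of the modified Benjamin-Ono (mBO) equation on $\T=\R/2\pi\Z$,
\begin{equation}\label{mBO}
\partial_tu+\Hl\partial_x^2u=\kappa u^2u_x,\qquad u(0)=u_0 .
\end{equation}
Here $\Hl$ is the multiplier with symbol $-i\operatorname{sgn}\xi$, and $\kappa=1$ (focusing) or $\kappa=-1$ (defocusing). Smooth solutions conserve
\begin{equation}\label{cons}
\int_\T u\,dx,\qquad \int_\T u^2\,dx,\qquad \int_\T\Bigl(\frac12u\Hl u_x-\frac{\kappa}{12}u^4\Bigr)dx ,
\end{equation}
so the energy space is $H^{1/2}$.

For equations of this type the energy method requires $s>3/2$ \cite{ABFS,Iorio}. Much of the theory at lower regularity rests on the gauge transform that Tao \cite{Tao} introduced for the quadratic Benjamin-Ono equation. It led to well-posedness of that equation in $L^2(\R)$ \cite{IK} and $L^2(\T)$ \cite{Mol}, and simpler proofs were later found by Molinet and Pilod \cite{MP} and by Ifrim and Tataru \cite{IT}. For mBO on the line, Molinet and Ribaud \cite{MR} treated $s>1/2$ and Kenig and Takaoka \cite{KenigT} reached $s=1/2$. Both works use local smoothing, which fails on the torus.

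For \eqref{mBO}, well-posedness in $H^1$ is due to Molinet and Ribaud \cite{MRper}, and well-posedness in $H^{1/2}$ to Guo, Lin and Molinet \cite{GLM}. The analogous result for the derivative Schr\"odinger equation had been proved by Herr \cite{Herr}. Since then, Schippa \cite{Schippa} has obtained a priori bounds and existence for $s>1/4$, Kishimoto \cite{Kishimoto} unconditional uniqueness for $s>1/2$, and Molinet and Tanaka \cite{MT} unconditional well-posedness for $s\ge3/4$ without a gauge transform. These later results do not give uniqueness or continuous dependence in $H^{1/2}$, for which we know of no proof other than that of \cite{GLM}.

Our aim is a simpler proof of the theorem of \cite{GLM}. To state it, let $P_cf$ be the mean of $f$, let $P_{\ne c}=1-P_c$, and set
\[
u^\flat(t,x)=2^{-1/2}\,u\Bigl(t,x-\kappa\int_0^tP_c(u^2)\,dt'\Bigr).
\]
The map $u\mapsto u^\flat$ is a homeomorphism of $C([-T,T];H^s)$. It turns \eqref{mBO} into
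\begin{equation}\label{mBO2}
\partial_tu+\Hl\partial_x^2u=\partial_xG(u),\qquad G(u)=2\kappa\Bigl(\frac{u^3}{3}-P_c(u^2)u\Bigr).
\end{equation}
The gauge transform of a solution of \eqref{mBO2} is
\begin{equation}\label{gauge}
\gau(u)=P_+(e^{-iF}u),\qquad F=\kappa\,\partial_x^{-1}P_{\ne c}(u^2).
\end{equation}

\begin{theorem}[Guo, Lin and Molinet]\label{thm}
For every $R_0>0$ there is $T=T(R_0)>0$ such that the following holds for all $s\ge1/2$. If $u_0\in H^s(\T)$ and $\|u_0\|_{H^{1/2}}\le R_0$, then \eqref{mBO} has a unique solution such that\footnote{The arXiv version of \cite{GLM} prints $P_+(e^{iF(u)})$ in this condition. The function defined and estimated there is the gauge transform $\gau(u^\flat)$.}
\[
u\in C([-T,T];H^s(\T)),\qquad \gau(u^\flat)\in X^{1/2,1/2}_{[-T,T]} .
\]
The map $u_0\mapsto u$ is continuous from this set of data, with the $H^s$ topology, to $C([-T,T];H^s(\T))$. If $\kappa=-1$, then $u$ extends to a global solution in $C(\R;H^s(\T))\cap C_b(\R;H^{1/2}(\T))$.
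\end{theorem}

The proof also shows that the flow of \eqref{mBO2} is Lipschitz in the $H^{-1/2}$ norm on bounded subsets of $H^{1/2}$; see \eqref{lip}.

The main difficulty is that multiplication by $e^{\pm iF}$ does not preserve Bourgain spaces. In \cite{GLM} these exponentials enter the multilinear estimates as separate factors, each with its own frequency and modulation. This leads to a quintilinear and a quadrilinear estimate, both with long case analyses. We avoid them by means of three observations.

First, the only property of a dyadic piece of $u$ that we need is that it can be approximated in $L^2$ by functions of small modulation which are bounded in $L^4$. This property survives multiplication by the gauge (Lemma \ref{lem:gauge}), so no exponential appears in the multilinear analysis. Second, one of the four factors in each interaction can be treated as a slowly varying coefficient. What remains is a three-wave interaction, which is never resonant. This gives our only multilinear estimate, Lemma \ref{lem:key}. Third, a solution and the primitive of the difference of two solutions satisfy linear equations of the same form. Hence one estimate gives the a priori bounds for all $s\ge1/2$ as well as uniqueness.

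Several of the tools are borrowed. The dyadic gauge transform for mBO is due to Kenig and Takaoka \cite{KenigT}. For the Benjamin-Ono equation, paradifferential gauges and estimates of differences in $H^{-1/2}$ appear in \cite{BP,IT}. The cancellation in $\partial_tF$ comes from \cite{MR} and is also used in \cite{GLM}. Placing the factor of largest modulation in $L^2$ and two others in $L^4$ is the argument of \cite{Bour,MP}, and $L^p$ bounds for the small modulation part of low frequency factors are used in \cite{GLM}. The notation $\cL$ and the commutator formula are from \cite{TaoWM}, and the use of frequency weights to prove continuity is from \cite{KT}. Apart from textbook facts on Sobolev and Besov spaces, the only results we quote are Lemmas \ref{lem:linear} and \ref{lem:smooth}.

\subsection{Notations}
Throughout, $I$ and $J$ are compact time intervals of length at most $1$. A \emph{solution} on $I$ is a real-valued $u\in C(I;H^{1/2})$ that satisfies the equation in the sense of distributions. We write $A\les_RB$ if $A\le C(R)B$ with $C(\cdot)$ nondecreasing. The embeddings $H^{1/2}\subset L^r$, $r<\infty$, and $L^{4/3}\subset H^{-1/2}$ are used freely.

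The operators $P_\pm$ project onto $\pm\xi>0$, $|D|=\Hl\partial_x$, and $\partial_x^{-1}$ has symbol $1_{\xi\ne0}/(i\xi)$. We put $S=\partial_t-i\partial_x^2$, which agrees with $\partial_t+\Hl\partial_x^2$ on frequencies $\xi\ge0$. The Bourgain norms for these two operators are
\[
\|f\|_{Y^b}=\|\langle\tau+\xi^2\rangle^b\hat f\|_{L^2(\R\times\Z)},\qquad
\|f\|_{X^{s,b}}=\|\langle\xi\rangle^s\langle\tau+\xi|\xi|\rangle^b\hat f\|_{L^2(\R\times\Z)} .
\]
A subscript $I$ denotes the infimum of the norm over all extensions from $I\times\T$.

Fix an even $\eta\in C_c^\infty((-1,1))$ with $0\le\eta\le1$ and $\eta=1$ on $[-\frac12,\frac12]$. For real $K>0$, let $P_{\le K}$ and $\Pi_K$ have the symbols $\eta(\xi/K)$ and $\eta(\xi/K)\eta(\tau/K^2)$, and let $P_{>K}=1-P_{\le K}$. Before applying $\Pi_K$ to a function on $I\times\T$, we extend it continuously so that it is constant in time on each side of $I$.

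The letters $L,M,N$ range over $\{1,2,4,\dots\}$. We set $P_1=Q_1=P_c$, $P_1^+=\frac12P_c$ and, for $N\ge2$,
\[
P_N=P_{\le N}-P_{\le N/2},\qquad P_N^+=P_+P_N,\qquad Q_N=\sum_{M\approx N}P_M^+ ,
\]
where $M\approx N$ means that $M\ge2$ and $N/4\le M\le4N$. For $N\ge2$ the symbol of $P_N^+$ is supported in $(N/4,N)$. That of $Q_N$ is supported in $(N/16,4N)$ and equals $1$ on $[N/8,2N]\cap\Z$. In particular,
\begin{equation}\label{offdiag}
P_N^+(f_1f_2)=P_N^+(f_1\,Q_Nf_2)+P_N^+\bigl(P_{>N/8}f_1\cdot(1-Q_N)f_2\bigr),\qquad N\ge2 .
\end{equation}
We abbreviate $f_N=P_Nf$, $f_N^+=P_N^+f$, $f_{\le K}=P_{\le K}f$ and $f_{\ll N}=P_{\le N/16}f$. For real $f$ we have $f_N=2\operatorname{Re}f_N^+$. We say that $f$ \emph{has frequency} $N$ if $N/16\le\max(1,|\xi|)\le4N$ on its spectrum.

We write $\cL(f_1,f_2)$ for any expression $\int f_1(x-x_1)f_2(x-x_2)\,d\nu(x_1,x_2)$, where $\nu$ is a complex measure of total variation $O(1)$ that does not depend on time. A multiplier $\varphi(\xi/K)$ with $\varphi\in C_c^\infty$ is a convolution with a measure of total variation $O(1)$, so it can be absorbed into $\cL$.

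A \emph{weight} is a nondecreasing sequence $\omega_N\ge1$ such that $\omega_{2N}\le d\,\omega_N$ for some $d$. Constants in estimates that involve $\omega$ may depend on $d$. We set
\[
\|f\|_{H^\omega}^2=\sum_NN\omega_N^2\|f_N\|_{L^2}^2,\qquad \|f\|_{\cB}^2=\sum_NN\|f_N\|_{L^4}^2 .
\]
Thus $H^\omega=H^s$ when $\omega_N=N^{s-1/2}$, and $\cB$ is the Besov space $B^{1/2}_{4,2}(\T)$.

\section{Gauge transform}

Let $u$ and $\tu$ be two solutions of \eqref{mBO2} on $I$, possibly equal, and fix $t_0\in I$. Put
\[
a=\frac\kappa3P_{\ne c}(u^2+u\tu+\tu^2),\qquad F=\partial_x^{-1}a .
\]
For $\tu=u$ this is the function $F$ of \eqref{gauge}. We study real solutions $z\in C(I;H^{3/2})$ of the linear equation
\begin{equation}\label{lin}
\partial_tz+\Hl\partial_x^2z=2az_x+g,\qquad g\in L^2_IH^{1/2}.
\end{equation}
It arises in two ways. If $u=\tu$ is smooth, then $z=u$ solves \eqref{lin} with $g=0$. In general, the mean of $w=u-\tu$ is constant in time, and expanding $G(u)-G(\tu)$ shows that \eqref{lin} holds with
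\begin{equation}\label{zdiff}
\begin{split}
z&=\partial_x^{-1}w+\int_{t_0}^tP_c\bigl(G(u)-G(\tu)\bigr)dt',\\
g&=2aP_cw-\frac{2\kappa}3\Bigl(P_c\bigl(w(2u+\tu)\bigr)u+P_c\bigl(w(u+2\tu)\bigr)\tu\Bigr).
\end{split}
\end{equation}

Next we compute $F_t$. Here and below, $p$ and $q$ range over $\{u,\tu\}$. By \eqref{mBO2},
\begin{equation}\label{dtpq}
\partial_t\partial_x^{-1}(pq)=-B(p,q)+\partial_x^{-1}\bigl(q\,\partial_xG(p)+p\,\partial_xG(q)\bigr),
\end{equation}
where $B(p,q)=\partial_x^{-1}(q\Hl p_{xx}+p\Hl q_{xx})$. For $\xi_1+\xi_2\neq0$, the symbol of $B$ is
\begin{equation}\label{symbol}
\frac{\xi_1|\xi_1|+\xi_2|\xi_2|}{\xi_1+\xi_2}=|\xi_1|+|\xi_2|-\frac{2|\xi_1||\xi_2|}{|\xi_1+\xi_2|}1_{\xi_1\xi_2>0}.
\end{equation}
We write $F_t=\Gamma+\rho$, where $\Gamma$ collects the terms that contain $B$ and $\rho$ those that contain $G$. Lemma \ref{lem:F} justifies this for the rough solutions we use.

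For any phase $\Theta$, the Leibniz rule gives
\begin{equation}\label{conj}
S(e^{-i\Theta}f)=e^{-i\Theta}\bigl(Sf-2\Theta_xf_x-(i\Theta_t+\Theta_{xx}-i\Theta_x^2)f\bigr).
\end{equation}
We define the dyadic gauge transforms of $z$ by
\[
y_N=e^{-iF_{\ll N}}z_N^+ .
\]
Note that $|y_N|=|z_N^+|$, and that $F_{\ll N}=0$ for $N\le16$. By \eqref{lin} and \eqref{conj},
\begin{equation}\label{eqy}
Sy_N=e^{-iF_{\ll N}}(\cN_1+\cN_2+\cN_3),
\end{equation}
where
\begin{align*}
\cN_1&=2P_N^+\bigl((a-a_{\ll N})z_x\bigr),\\
\cN_2&=2[P_N^+,a_{\ll N}]z_x-(i\Gamma+a_x)_{\ll N}\,z_N^+,\\
\cN_3&=g_N^++i\bigl((a_{\ll N})^2-\rho_{\ll N}\bigr)z_N^+ .
\end{align*}

\section{The main estimates and proof of Theorem \ref{thm}}

\subsection{Linear estimates}
The first inequality below is due to Bourgain \cite{Bour}. All three are standard; see \cite[Section 2.6]{TaoBook}.

\begin{lemma}\label{lem:linear}
Let $3/8\le b<1/2$ and $t_0\in I$, and let $y\in C(I;L^2)$ satisfy $Sy\in L^2(I\times\T)$. Then
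\begin{align}
\|\psi\|_{L^4(\R\times\T)}&\les\|\psi\|_{Y^{3/8}},\label{L4}\\
\|1_I\psi\|_{Y^{3/8}}&\les|I|^{b-3/8}\|\psi\|_{Y^b},\label{cut}\\
\|y\|_{L^\infty_IL^2}+\|y\|_{Y^{9/16}_I}&\les\|y(t_0)\|_{L^2}+\|1_ISy\|_{Y^{-7/16}}.\label{duh}
\end{align}
\end{lemma}

We also need $H^{3/4}\subset\cB\subset L^\infty$ and the product laws
\begin{equation}\label{prod}
\|f_1f_2\|_{H^{\pm1/2}}\les\|f_1\|_{\cB}\|f_2\|_{H^{\pm1/2}},\qquad
\|f_1f_2\|_{H^{-3/4}}\les\|f_1\|_{H^{1/2}}\|f_2\|_{H^{-1/2}} .
\end{equation}
The bound in $H^{1/2}$ follows from the description of Besov norms by the differences $\delta_hf=f(\cdot+h)-f$, because
\[
\|\delta_h(f_1f_2)\|_{L^2}\le\|f_1\|_{L^\infty}\|\delta_hf_2\|_{L^2}+\|\delta_hf_1\|_{L^4}\|f_2\|_{L^4}.
\]
The other two follow from it by duality.

Suppose that $u$ and $\tu$ are bounded by $R$ in $L^\infty_IH^{1/2}$. Since $\partial_xe^{-iF}=-iae^{-iF}$, we obtain from \eqref{prod}, at each time,
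\begin{equation}\label{fixed}
\|e^{-iF}\|_{H^1}\les_R1,\qquad \|a\|_{H^{1/2}}+\|e^{-iF}\|_{H^{3/2}}\les_Rm:=1+\|u\|_{\cB}+\|\tu\|_{\cB}.
\end{equation}

\subsection{Main nonlinear estimates}
For a function $f$ on $\R\times\T$ we define
\[
\|f\|_{Z_N}=\|f\|_{L^4}+\sup_{1\le K\le N}\ \inf_{f^\circ}\Bigl(\|f^\circ\|_{L^4}+K^{3/4}\|f-f^\circ\|_{L^2}\Bigr).
\]
The infimum is over all $f^\circ\in L^2\cap L^4$ whose spectrum lies in $\{|\tau+\xi|\xi||\le KN\}$. This norm is invariant under conjugation and under translations in $x$, and convolution in $x$ with a finite measure is bounded for it. The choice $f^\circ=0$ gives
\begin{equation}\label{triv}
\|f\|_{Z_N}\le\|f\|_{L^4}+N^{3/4}\|f\|_{L^2}.
\end{equation}
We measure $z$ and its gauge transforms by
\begin{align*}
\|z\|_{Z^\omega(I)}^2&=\sum_NN\omega_N^2\|1_Iz_N\|_{Z_N}^2,\\
\cY^\omega(I)^2&=\sum_NN\omega_N^2\bigl(\|y_N(t_0)\|_{L^2}+\|1_ISy_N\|_{Y^{-7/16}}\bigr)^2 ,
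\end{align*}
and omit $\omega$ when $\omega\equiv1$. Finally we put $\tn{u}_I=\|u\|_{L^\infty_IH^{1/2}}+\|u\|_{Z(I)}$. By Minkowski's inequality,
\begin{equation}\label{mink}
\|u\|_{L^4_I\cB}^2\le\sum_NN\|u_N\|_{L^4(I\times\T)}^2\le\|u\|_{Z(I)}^2 .
\end{equation}

\begin{proposition}[Estimates of $z$ and $u$]\label{prop:z}
Let $u,\tu$ be bounded by $R$ in $L^\infty_IH^{1/2}$, and let $J\subset I$.

\emph{(a)} If $Sy_N\in L^2(I\times\T)$ for all $N$, then
\[
\|z\|_{L^\infty_IH^\omega}\les\cY^\omega(I),\qquad \|z\|_{Z^\omega(J)}\les_R\cY^\omega(I).
\]

\emph{(b)} If $\|\gau(u)\|_{X^{1/2,1/2}_I}\le R$, then $\tn{u}_J\les_R1$.
\end{proposition}

\begin{proposition}[Estimate of $y_N$]\label{prop:y}
Let $\tn{u}_I,\tn{\tu}_I\le R$, and let $z$ solve \eqref{lin}. Then $Sy_N\in L^2(I\times\T)$ for all $N$, and
\begin{multline*}
\cY^\omega(I)\le\|z(t_0)\|_{H^\omega}+C(R)|I|^{1/16}\Bigl(\|z\|_{Z^\omega(I)}+\|g\|_{L^2_IH^\omega}\\
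+\bigl(\|u\|_{Z^\omega(I)}+\|\tu\|_{Z^\omega(I)}\bigr)\|z\|_{Z(I)}\Bigr).
\end{multline*}
\end{proposition}

\begin{proposition}[Estimate of $\gau(u)$]\label{prop:v}
Let $z=u=\tu$ be smooth, and let $\tn{u}_I+\cY(I)\le R$. Then $\|\gau(u)\|_{X^{1/2,1/2}_I}\le C(R,|I|)$.
\end{proposition}

Propositions \ref{prop:z}(b) and \ref{prop:v} connect our norms with the uniqueness class of Theorem \ref{thm}. We prove Proposition \ref{prop:z} now, and the other two in Section \ref{sec:4}.

\subsection{Proof of Proposition \ref{prop:z}}

\begin{lemma}\label{lem:gauge}
Let $u,\tu$ be bounded by $R$ in $L^\infty_IH^{1/2}$. Let $E$ be $e^{iF}$ or $e^{iF_{\ll N}}$, and let $P$ be $P_N^+$ or $Q_N$. Then for $J\subset I$,
\[
\|1_JP(E\psi)\|_{Z_N}\les_R\|\psi\|_{Y^{3/8}} .
\]
\end{lemma}

\begin{proof}
The equation gives $\|p_t\|_{H^{-3/2}}\les_R1$, so $\|p(t)-p(t')\|_{H^{-1/2}}\les_R|t-t'|^{1/2}$ by interpolation. By $H^{1/4}\subset L^4$ and \eqref{prod},
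\[
\|F(t)-F(t')\|_{L^4}\les\|a(t)-a(t')\|_{H^{-3/4}}\les_R|t-t'|^{1/2}.
\]
Also $\|F_x\|_{L^4_x}\les_R1$. The same bounds hold for $F_{\ll N}$. As the phases are real,
\[
\|E(t,\cdot+h)-E(t')\|_{L^4}\les_R|h|+|t-t'|^{1/2}.
\]
Therefore, for all $k>0$,
\[
\|\Pi_kE\|_{L^\infty}\les1,\qquad\|E-\Pi_kE\|_{L^\infty_tL^4_x}\les_Rk^{-1}.
\]

By \eqref{cut} we may assume that $\psi=1_J\psi$ and $\|\psi\|_{Y^{3/8}}=1$. Let $f=P(E\psi)$. Given $1\le K\le N$, put $k=K/11$, let $\psi^\circ$ be the part of $\psi$ with spectrum in $\{|\tau+\xi^2|\le k^2\}$, and set
\[
f^\circ=P(\Pi_kE\cdot\psi^\circ).
\]
By \eqref{L4}, both $f$ and $f^\circ$ are $O(1)$ in $L^4$. Moreover,
\[
\|f-f^\circ\|_{L^2}\les\|E-\Pi_kE\|_{L^\infty_tL^4_x}\|\psi\|_{L^4}+\|\psi-\psi^\circ\|_{L^2}\les_RK^{-3/4}.
\]
A point of the spectrum of $f^\circ$ has the form $(\tau,\xi)=(\tau_0+\tau_1,\xi_0+\xi_1)$, where $0\le\xi\le4N$, $|\xi_0|\le k$, $|\tau_0|\le k^2$ and $|\tau_1+\xi_1^2|\le k^2$. Hence
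\[
|\tau+\xi|\xi||=|\tau_1+\xi_1^2+\tau_0+\xi_0(2\xi-\xi_0)|\le3k^2+8kN\le KN.\qedhere
\]
\end{proof}

Part (a) of Proposition \ref{prop:z} follows from \eqref{duh} and the lemma, because $z_N=2\operatorname{Re}Q_N(e^{iF_{\ll N}}y_N)$.

For part (b), take $\tu=u$ and let $v$ be an extension of $\gau(u)$ with $\|v\|_{X^{1/2,1/2}}\le2R$. The piece $P_1u$ is handled by \eqref{triv}. For $N\ge2$, applying \eqref{offdiag} to $u=e^{iF}\cdot e^{-iF}u$ gives
\[
u_N^+=P_N^+(e^{iF}Q_Nv)+r_N,\qquad r_N=P_N^+\bigl(P_{>N/8}e^{iF}\cdot(1-Q_N)(e^{-iF}u)\bigr).
\]
The lemma bounds the first term, since $\sum_NN\|Q_Nv\|_{Y^{3/8}}^2\les R^2$. Next,
\[
\|r_N\|_{L^4_x}\les N^{-1}\|a\|_{L^8_x}\|u\|_{L^8_x}\les_RN^{-1}.
\]
The first inequality in \eqref{mink} now gives $\|m\|_{L^4(I)}\les_R1$. By \eqref{fixed},
\[
\|r_N\|_{L^2(I\times\T)}\les N^{-3/2}\|e^{iF}\|_{L^4_IH^{3/2}}\|u\|_{L^4_IL^\infty}\les_RN^{-3/2}.
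\]
So \eqref{triv} yields $N^{1/2}\|1_Jr_N\|_{Z_N}\les_RN^{-1/4}$, which is square summable. \qed

\subsection{Proof of Theorem \ref{thm}}
It suffices to treat \eqref{mBO2}. We start from the smooth solutions given by the classical energy method (see \cite{ABFS,Iorio}). That method uses only the bounds $|\frac d{dt}\|u\|_{H^k}^2|\les_k\|u\|_{H^2}^2\|u\|_{H^k}^2$ for integers $k\ge2$.

\begin{lemma}\label{lem:smooth}
For real $u_0\in C^\infty(\T)$, equation \eqref{mBO}, and hence \eqref{mBO2}, has a unique smooth solution on an interval $[-T_0,T_0]$, where $T_0>0$ depends only on an upper bound for $\|u_0\|_{H^2}$.
\end{lemma}

\textbf{Step 1.} \emph{A priori estimates.}
Let $u$ be a smooth solution on $I=[-T,T]$, $T\le\frac12$, with $\|u_0\|_{H^{1/2}}\le R_0$. Take $z=\tu=u$ and $t_0=0$. By Propositions \ref{prop:z}(a) and \ref{prop:y} there is a nondecreasing function $\Phi$ such that
\[
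\sup_{J\subset I}\tn{u}_J\le\Phi(\cY(I)),\qquad \cY(I)\le CR_0+T^{1/16}\Phi(\cY(I)).
\]
Since $u$ is smooth, $\|Sy_N\|_{L^2(I\times\T)}$ decays faster than any power of $N$. Thus every $\cY^\omega(J)$ is finite, and $T'\mapsto\cY([-T',T'])$ is continuous and at most $CR_0$ at $T'=0$. A continuity argument gives $T(R_0)>0$ such that
\begin{equation}\label{ap0}
\cY(I)+\sup_{J\subset I}\tn{u}_J\les_{R_0}1\qquad\text{if }T\le T(R_0).
\end{equation}
For any weight and any $t_0\in J\subset I$, the same two propositions then give
\[
\cY^\omega(J)\le\|u(t_0)\|_{H^\omega}+C(R_0,d)|J|^{1/16}\cY^\omega(J).
\]
Hence $\|u\|_{L^\infty_JH^\omega}\les\|u(t_0)\|_{H^\omega}$ when $|J|$ is small in terms of $R_0$ and $d$. We iterate this over $I$. The choice $\omega_N=N^{3/2}$ and Lemma \ref{lem:smooth} show that $u$ exists up to the times $\pm T(R_0)$. From now on $T=T(R_0)$. Using also \eqref{ap0} and Proposition \ref{prop:v}, we have for every weight
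\begin{equation}\label{ap}
\|u\|_{L^\infty_{[-T,T]}H^\omega}\le C(R_0,d)\|u_0\|_{H^\omega},\qquad\|\gau(u)\|_{X^{1/2,1/2}_{[-T,T]}}\le C(R_0).
\end{equation}

\textbf{Step 2.} \emph{Differences and uniqueness.}
Let $u,\tu$ be any two solutions on an interval $I\ni0$. Assume that they are bounded by $R$ in $L^\infty_IH^{1/2}$, and that $\gau(u),\gau(\tu)$ are bounded by $R$ in $X^{1/2,1/2}_I$. Let $t_0\in J\subset I$, and define $z$ and $g$ by \eqref{zdiff}. Proposition \ref{prop:z}(b) gives $\tn{u}_J+\tn{\tu}_J\les_R1$. By \eqref{fixed}, \eqref{mink} and the duality of $H^{1/2}$ and $H^{-1/2}$,
\[
\|g\|_{L^2_JH^{1/2}}\les_R\|w\|_{L^\infty_JH^{-1/2}}\les\|z\|_{L^\infty_JH^{1/2}}+|P_cw(t_0)| .
\]
Since $z\in C(J;H^{3/2})$, \eqref{triv} shows that $\|z\|_{Z(J)}<\infty$. So $\cY(J)$ is finite by Proposition \ref{prop:y}, and with Proposition \ref{prop:z}(a) we get
\[
\cY(J)\les_R\|w(t_0)\|_{H^{-1/2}}+|J|^{1/16}\cY(J).
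\]
For $|J|$ small in terms of $R$, this gives $\|w\|_{L^\infty_JH^{-1/2}}\les_R\|w(t_0)\|_{H^{-1/2}}$. By iteration,
\begin{equation}\label{lip}
\|u-\tu\|_{L^\infty_IH^{-1/2}}\les_R\|u(0)-\tu(0)\|_{H^{-1/2}} .
\end{equation}
This proves uniqueness.

\textbf{Step 3.} \emph{Existence and continuity.}
Let $u_0^{(n)}\to u_0$ in $H^s$, with $\|u_0^{(n)}\|_{H^{1/2}}\le R_0$. Choose dyadic numbers $N_1<N_2<\cdots$ such that
\[
\sup_n\sum_{N\ge N_j}N^{2s}\|P_Nu_0^{(n)}\|_{L^2}^2\le2^{-j},
\]
and set $\omega_N=N^{s-1/2}(1+\#\{j:N_j\le N\})$. This is a weight, the data are bounded in $H^\omega$, and $N^{1/2-s}\omega_N\to\infty$.

First take $u_0^{(n)}=P_{\le n}u_0$. By \eqref{ap} and \eqref{lip}, the smooth solutions $u^{(n)}$ are bounded in $L^\infty H^\omega$ and Cauchy in $C([-T,T];H^{-1/2})$. They therefore converge in $C([-T,T];H^s)$ to a solution $u$. Also $\gau(u^{(n)})\to\gau(u)$ in $C([-T,T];L^2)$. By weak lower semicontinuity, $u$ satisfies both bounds in \eqref{ap}, for every weight. This proves existence.

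Now that \eqref{ap} holds for all data, the same argument applies to an arbitrary sequence $u_0^{(n)}$ as above. This proves continuity.

\textbf{Step 4.} \emph{Global existence.}
The conservation of \eqref{cons} passes to limits in $C([-T,T];H^{1/2})$. When $\kappa=-1$ it bounds $\|u(t)\|_{H^{1/2}}$ in terms of $\|u_0\|_{H^{1/2}}$, so the local result can be iterated with a fixed time step. \qed

\section{Proof of the estimates on the gauge transforms}\label{sec:4}

In this section $\tn{u}_I,\tn{\tu}_I\le R$. By \eqref{mink}, $\|m\|_{L^4(I)}\les_R1$.

\subsection{Estimates on $F$}

\begin{lemma}\label{lem:F}
We have $F_t=\Gamma+\rho$, with $\|\Gamma\|_{H^{-1/2}}\les_Rm$ and $\|\rho\|_{L^2}\les_Rm^2$ for almost every $t$. Moreover, if $A$ is $a_x$ or $\Gamma$, then
\begin{equation}\label{form}
a=\sum_{p,q}\sum_{M\ge2}\cL(p_M,q_{\le M}),\qquad A=\sum_{p,q}\sum_{M\ge2}M\cL(p_M,q_{\le M}).
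\end{equation}
\end{lemma}

\begin{proof}
The telescoping identity
\[
pq=P_cp\,P_cq+\sum_{M\ge2}\bigl(p_Mq_{\le M}+q_Mp_{\le M/2}\bigr)
\]
gives \eqref{form} for $a$ and $a_x$. We expand $B(p,q)$ in the same way and use \eqref{symbol}. On frequencies $|\xi|<M$, the operator $|D|P_\pm$ equals $\sum_{L\le2M}|D|P_\pm P_L$, whose kernel has mass $O(M)$. In the last term of \eqref{symbol} the two frequencies have the same sign, so $M/4<|\xi_1+\xi_2|<2M$. On this range $|D|^{-1}$ is given by a kernel of mass $O(1/M)$. This proves \eqref{form} for $\Gamma$.

To bound $\Gamma$, split $q_{\le M}=q_{\le M/8}+(q_{\le M}-q_{\le M/8})$. The first part gives terms with $|\xi|\sim M$. By almost orthogonality, their sum is $O(\|p\|_{H^{1/2}}\|q\|_{L^\infty})$ in $H^{-1/2}$. By the H\"older and Cauchy-Schwarz inequalities, the other terms sum to $O(\|p\|_{H^{1/2}}\|q\|_{\cB})$ in $L^{4/3}\subset H^{-1/2}$. For $\rho$, the product laws \eqref{prod} give
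\[
\|q\,\partial_xG(p)\|_{H^{-3/4}}\les_R\|G(p)\|_{H^{1/2}}\les_Rm^2 .
\]

Finally, to justify \eqref{dtpq}, differentiate $\partial_x^{-1}(p_{\le M}q_{\le M})$ in time and let $M\to\infty$. By the bounds just proved and dominated convergence, the derivatives converge in $L^2_IH^{-1/2}$.
\end{proof}

In particular $\partial_tF_{\ll N}\in L^2_IL^\infty$. So \eqref{eqy} is valid, and $Sy_N\in L^2(I\times\T)$.

\subsection{The multilinear estimate}
For dyadic $M$ and real $K\ge1$, set
\begin{align*}
\alpha_M&=M^{1/2}\bigl(\|1_Iu_M\|_{Z_M}+\|1_I\tu_M\|_{Z_M}\bigr),\\
\beta_K&=K^{-1/8}+\sum_M\min\Bigl(\frac KM,\frac MK\Bigr)^{1/2}\alpha_M .
\end{align*}
Then $\beta_K\sim\beta_{K'}$ when $K\sim K'$. With $\ell^2$ norms taken over dyadic indices, Young's inequality gives $\|\alpha\|_{\ell^2}+\|\beta\|_{\ell^2}\les_R1$.

\begin{lemma}\label{lem:key}
Let $q\in\{u,\tu\}$. Let $f_1,f_2,f_3$ be supported in $I\times\T$ and have frequencies $N_1,N_2,N_3$, and put $K=\min_jN_j$. Then
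\[
\Bigl|\iint q\,f_1f_2f_3\,dx\,dt\Bigr|\les_RK^{-1/2}\beta_K\prod_{j=1}^3\|f_j\|_{Z_{N_j}} .
\]
\end{lemma}

The bound is unchanged if the four factors are translated independently in $x$. So it also holds when $q$ is replaced by $q_{\le M}$ and products are replaced by $\cL$.

\begin{proof}
We first claim that for $k\ge1$,
\begin{equation}\label{slow}
\|\Pi_kq\|_{L^\infty}\les_Rk^{1/8},\qquad\|q-\Pi_kq\|_{L^4(I\times\T)}\les_Rk^{-1/2}\beta_k .
\end{equation}
The first bound is Bernstein's inequality, as $H^{1/2}\subset L^8$. For the second we use \eqref{mBO2} and $\|G(q)\|_{L^4_x}\les_R1$. With all norms taken on $I\times\T$,
\begin{align*}
\|q-\Pi_kq\|_{L^4}&\les\|P_{>k}q\|_{L^4}+k^{-2}\|\partial_tq_{\le k}\|_{L^4}\\
&\les_R\sum_{M\gtrsim k}M^{-1/2}\alpha_M+k^{-2}\sum_{M\les k}M^{3/2}\alpha_M+k^{-1}\les k^{-1/2}\beta_k .
\end{align*}

Normalize $\|f_j\|_{Z_{N_j}}=1$, and put $k=\varepsilon K$ with $\varepsilon$ a small absolute constant. If $k<1$, H\"older's inequality proves the lemma. Otherwise the definition of $Z_{N_j}$ provides $f_j^\circ$ with
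\[
\|f_j^\circ\|_{L^4}\les1,\qquad\|f_j-f_j^\circ\|_{L^2}\les k^{-3/4},
\]
and with $|\tau+\xi|\xi||\le kN_j$ on its spectrum. After applying $P_{\le8N_j}-P_{\le N_j/16}$, which fixes $f_j$, we may also assume that $|\xi|\sim N_j$ there. We claim that
\begin{equation}\label{vanish}
\iint\Pi_kq\cdot f_1^\circ f_2^\circ f_3^\circ\,dx\,dt=0 .
\end{equation}
If not, the four spectra, which are compact, contain points $(\tau_j,\xi_j)$, $0\le j\le3$, with sum zero. Here $|\xi_0|\le k$ and $|\tau_0|\le k^2$. With $N=\max_jN_j$, it follows that
\[
\xi_1|\xi_1|+\xi_2|\xi_2|+\xi_3|\xi_3|=O(\varepsilon KN).
\]
This remains true when $\xi_3$ is replaced by $\xi_3+\xi_0$. But for three numbers with sum zero, the modulus of the left side is twice the product of the two smallest moduli, which is $\gtrsim KN$. For small $\varepsilon$ this is a contradiction.

By \eqref{vanish}, the integral to be estimated is that of
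\[
(q-\Pi_kq)f_1f_2f_3+\Pi_kq\,\bigl((f_1-f_1^\circ)f_2f_3+f_1^\circ(f_2-f_2^\circ)f_3+f_1^\circ f_2^\circ(f_3-f_3^\circ)\bigr).
\]
By H\"older's inequality and \eqref{slow}, it is $\les_Rk^{-1/2}\beta_k+k^{1/8-3/4}\les K^{-1/2}\beta_K$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:y}}
Put $\zeta_L=L^{1/2}\|1_Iz_L\|_{Z_L}$ and
\[
e_j(N)=N^{1/2}\sup_\psi\Bigl|\iint\cN_j\,\overline{e^{iF_{\ll N}}\psi}\,dx\,dt\Bigr| ,
\]
where $\psi$ is supported in $I\times\T$ and $\|\psi\|_{Y^{3/8}}\le1$. By \eqref{eqy}, duality and \eqref{cut},
\[
\cY^\omega(I)\le\|z(t_0)\|_{H^\omega}+C|I|^{1/16}\sum_{j=1}^3\|\omega e_j\|_{\ell^2}.
\]
For $j=1,2$ we have $\cN_j=Q_N\cN_j$, so we may replace $e^{iF_{\ll N}}\psi$ by $\phi=Q_N(e^{iF_{\ll N}}\psi)$. This function has frequency $N$, and $\|\phi\|_{Z_N}\les_R1$ by Lemma \ref{lem:gauge}.

\smallskip
\textbf{1.} \emph{Contribution of $\cN_1$.}
Insert \eqref{form} and $z=\sum_Lz_L$. Only the terms with $M\gtrsim N$ and $L\les M$ are nonzero. We apply Lemma \ref{lem:key} to $1_Ip_M$, $1_I\partial_xz_L$ and $\bar\phi$, for which $K\sim\min(L,N)$. Separating $L\le N$ from $L>N$, we get
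\begin{align*}
e_1(N)&\les_R\sum_{M\gtrsim N}\sum_{L\les M}\Bigl(\frac{\max(L,N)}M\Bigr)^{1/2}\alpha_M\,\zeta_L\,\beta_{\min(L,N)}\\
&\les\|\beta\|_{\ell^2}\|\zeta\|_{\ell^2}\sum_{M\gtrsim N}\Bigl(\frac NM\Bigr)^{1/2}\alpha_M+\beta_N\sum_{M\gtrsim N}\sum_{L\les M}\Bigl(\frac LM\Bigr)^{1/2}\alpha_M\zeta_L .
\end{align*}
Since $\omega_N\les\omega_M$, the Young and Cauchy-Schwarz inequalities give
\[
\|\omega e_1\|_{\ell^2}\les_R\|\omega\alpha\|_{\ell^2}\|\zeta\|_{\ell^2}.
\]

\textbf{2.} \emph{Contribution of $\cN_2$.}
This term vanishes for $N\le16$. For larger $N$, the operator $P_N^+$ has kernel $N\chi(Nh)$ on $\R$, where $\chi$ is a fixed Schwartz function. Thus
\[
[P_N^+,f_1]f_2(x)=-\int_0^1\!\!\int_\R Nh\,\chi(Nh)\,\partial_xf_1(x-\theta h)\,f_2(x-h)\,dh\,d\theta ,
\]
which has the form $N^{-1}\cL(\partial_xf_1,f_2)$. In $\cN_2$ we may replace $z$ by $Q_Nz$. Hence $\cN_2$ is a sum of boundedly many terms $\cL(A_{\ll N},z_L)$, with $A\in\{a_x,\Gamma\}$ and $L\approx N$.

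Insert \eqref{form}. For $M\le N$ we apply Lemma \ref{lem:key}, with $K\sim M$. For $M>N$, the projection $P_{\le N/16}$ allows us to replace $q_{\le M}$ by $q_{\le M}-q_{\le M/8}$. This is $O(M^{-1/2}\beta_M)$ in $L^4(I\times\T)$, so H\"older's inequality gives the same bound as in the first case. Therefore
\[
e_2(N)\les_R\sum_M\alpha_M\beta_M\sum_{L\approx N}\zeta_L,\qquad\text{and so}\qquad\|\omega e_2\|_{\ell^2}\les_R\|\omega\zeta\|_{\ell^2}.
\]

\textbf{3.} \emph{Contribution of $\cN_3$.}
The functions $(a_{\ll N})^2$ and $\rho_{\ll N}$ are bounded in $L^2(I\times\T)$, by Sobolev embedding and Lemma \ref{lem:F}. So \eqref{L4} gives
\[
e_3(N)\les N^{1/2}\|\cN_3\|_{L^{4/3}(I\times\T)}\les_RN^{1/2}\|g_N\|_{L^2(I\times\T)}+\zeta_N .
\]
The three bounds together prove the proposition. \qed

\subsection{Proof of Proposition \ref{prop:v}}
Let $E=e^{-iF}$ and $v=\gau(u)$. We compare $v_N$ with the functions $y_M$ at modulations up to $N^2$, and use the equation for $v$ at higher modulations.

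By \eqref{offdiag}, for $N\ge2$ we have $v_N=P_N^+\sum_{M\approx N}y_M+r_N$, where
\[
r_N=P_N^+\bigl(P_{>N/8}E\cdot(1-Q_N)u\bigr)+P_N^+\sum_{M\approx N}(E-e^{-iF_{\ll M}})u_M^+ .
\]
Since $|E-e^{-iF_{\ll M}}|\le|P_{>M/16}F|$, \eqref{fixed} gives at each time
\begin{equation}\label{rem}
\Bigl(\sum_NN^3\|r_N\|_{L^2}^2\Bigr)^{1/2}\les\bigl(\|E\|_{H^{3/2}}+\|F\|_{H^{3/2}}\bigr)\|u\|_{L^\infty}\les_Rm^2 .
\end{equation}

Next, $Su=2au_x-2iP_-u_{xx}$, so by \eqref{conj},
\[
Sv=-2iP_+(E\,P_-u_{xx})-P_+\bigl(Eu\,(i\Gamma+a_x)\bigr)+iP_+\bigl(Eu\,(a^2-\rho)\bigr).
\]
In the first term the frequency of $E$ exceeds that of $u$ in modulus. By $L^{4/3}\subset H^{-1/2}$, its $H^{-1/2}$ norm is therefore at most a constant times
\[
\sum_M\sum_{L\le2M}\|E_M\|_{L^2}L^2\|u_L\|_{L^4}\les\|E\|_{H^{3/2}}\|u\|_{\cB}.
\]
We estimate the second term by \eqref{prod} and the third in $L^{4/3}$. With \eqref{fixed} and Lemma \ref{lem:F}, we obtain
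\begin{equation}\label{Sv}
\|Sv\|_{H^{-1/2}}\les_Rm^2 .
\end{equation}

If $f=f_1+f_2$ is a function on $I$ with values in $L^2(\T)$, then
\[
\|f\|_{H^{1/2}(I)}\le C(|I|)\bigl(\|f_1\|_{H^{1/2}(I)}+N\|f_2\|_{L^2(I)}+N^{-1}\|f\|_{H^1(I)}\bigr).
\]
To see this, apply an extension operator that is bounded on $L^2$ and $H^1$, and split the time frequencies at $|\tau|=N^2$. We take $f=e^{-it\partial_x^2}v_N$. With constants depending on $|I|$ and $L^2$ norms taken on $I\times\T$, this gives
\[
\|v_N\|_{Y^{1/2}_I}\les\sum_{M\approx N}\|y_M\|_{Y^{1/2}_I}+N\|r_N\|_{L^2}+N^{-1}\bigl(\|v_N\|_{L^2}+\|Sv_N\|_{L^2}\bigr).
\]
By \eqref{duh}, \eqref{rem}, \eqref{Sv} and $\|m\|_{L^4(I)}\les_R1$, we conclude that
\[
\sum_{N\ge2}N\|v_N\|_{Y^{1/2}_I}^2\le C(R,|I|).
\]
Finally, apply $Q_N$ to a nearly optimal extension of $v_N$ and sum over $N\ge2$. The norms of $Y^{1/2}$ and $X^{0,1/2}$ agree on positive frequencies, so the sum is an extension of $v$ with the required bound in $X^{1/2,1/2}$. \qed

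\end{document}
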